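\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\oM{{\overline{\mathcal M}}}
\def\cW{{\mathcal W}}
\def\cS{{\mathcal S}}
\def\cL{{\mathcal L}}
\def\cA{{\mathcal A}}
\def\one{{\mathbf 1}}
\def\Bx{{\rm Box}}
\def\ch{{\rm ch}}
\def\Aut{{\rm Aut}}
\def\hgt{{\rm ht}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Spin integrals and plane curves]{Spin integrals and topological recursion on plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shadrin, Spitz, and Zvonkine proved that the topological recursion on the curve $x=-y^r+\log y$ computes integrals of Chiodo's class over the space of $r$-spin structures. We extend their theorem to the general plane curve with an arbitrary Newton polygon. Here $x$ is any linear combination of the logarithms of the coordinates and $y$ is any monomial independent of~$x$, so the classical recursion on a plane algebraic curve is a special case. The correlation forms are expressed through integrals of a product of three Chiodo classes, and the original theorem is recovered as a limit. We also determine the compact curves that admit a formula of exactly the $r$-ELSV shape.
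\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The main theorem of~\cite{SSZ} identifies the correlation forms of the curve $x=-y^r+\log y$ with generating series of integrals over the space of $r$-spin structures. It reduced the $r$-ELSV conjecture to a statement about topological recursion, later proved in~\cite{DKPS}. The theorem has been extended to $x=\log t-t^r$ with $y=t^\sigma$~\cite{LPSZ} or with $y=\log(1+t^r)$~\cite{ABDKS}, and to the polynomial deformations that govern double Hurwitz numbers~\cite{BDKLM}. All these curves are rational.

The case $r=1$ is a limit of the remodeling conjecture~\cite{BKMP}, proved in~\cite{EO2,FLZ1,FLZ2}. That statement covers plane curves of any genus, but it requires $y$ to be a logarithm and involves no roots of the canonical bundle. Our goal is its spin counterpart, in which $y$ is a monomial.

\subsection{The spectral curve}

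Let $\Delta$ be a convex lattice polygon, let $H=\sum_{\nu\in\Delta\cap\Z^2}c_\nu z^\nu$, and let $\Sigma$ be the smooth compactification of the curve $H=0$ in $(\C^*)^2$. Fix $w\in\C^2$ and $s\in\Z^2$ with $\det(s,w)\ne0$, and put
$$
x=w\cdot\log z,\qquad y=z^s.
$$
(If the determinant vanishes, the recursion is undefined.) For example, if $z=(t,\xi)$, $w=(1,0)$, and $s=(1,1)$, then $y\,dx=\xi\,dt$.

We denote by $\cW_{g,n}$ the correlation forms of the topological recursion~\cite{EO1}, with residues at the zeros of $dx$ and with the conventions of~\cite[Section~2]{Ey}. Thus $\cW_{0,2}=B$ is a Bergman kernel, specified below, the recursion kernel is $\frac12\int_{\bar z}^zB(z_0,\cdot)/\big((y(z)-y(\bar z))dx(z)\big)$, and the $\cW_{g,0}$ are the free energies.

\begin{definition}
A {\em mode} is a pair $\ell=(p,k)$, where $p$ is a simple pole of $dx$ and $k\geq1$ is an integer. We write $\varpi$ for the residue at $p$ and put $\mu=k/\varpi$. Once a branch of $x$ is fixed, $Z=e^{x/\varpi}$ is a coordinate at~$p$. The coefficient of $d(Z^k)=d(e^{\mu x})$ in a 1-form $\eta$ is denoted by $\eta[\ell]$.
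\end{definition}

The coefficients $\cW_{g,n}[\ell_1,\dots,\ell_n]$ are defined in the same way. If both arguments of $B$ are at the same pole, we first subtract $dZ\,dZ'/(Z-Z')^2$.

\subsection{The space of spin structures of a triangle}

Let $T$ be a lattice triangle with vertices $\nu_1,\nu_2,\nu_3$ in counterclockwise order and with no side parallel to~$w$. Let $N$ be twice its area. Put $|a|=a_1+a_2+a_3$, $\one=(1,1,1)$, and
$$
\Lambda=\Big\{a\in\Q^3 : |a|\in\Z,\ \sum a_i\nu_i\in\Z^2\Big\},\qquad \Bx=\Lambda\cap[0,1)^3.
$$
The lattice $\Z^3$ has index $N$ in $\Lambda$. We use barycentric coordinates: a lattice point is an element $b\in\Lambda$ with $|b|=1$, while $s=\sum s_i\nu_i$ and $w=\sum w_i\nu_i$ with $|s|=|w|=0$. Then $s\in\Lambda$ and $w_1w_2w_3\neq0$.

Let $\oM_{g,n|m}$ be Hassett's space~\cite{Ha} of curves with $n$ ordinary marked points $P_j$ and $m$ {\em light} points $Q_l$, that is, points of very small weight. The light points may coincide with each other. Put $\omega_{\log}=\omega(\sum P_j)$.

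\begin{definition}
Let $a^1,\dots,a^n,b^1,\dots,b^m\in\Lambda$. A {\em spin structure} of type $a|b$ is a lift $(\cL_1,\cL_2,\cL_3)$ of
$$
\omega_{\log}^{\,s}\Big(-\sum_j(\one-a^j)P_j-\sum_l b^lQ_l\Big)\in{\rm Pic}\otimes\Lambda
$$
to ${\rm Pic}\otimes\Z^3$. More precisely, in suitable bases the inclusion $\Z^3\subset\Lambda$ is ${\rm diag}(r_1,r_2,r_3)$, and we choose an $r_i$th root of the $i$th component.
\end{definition}

We take the roots on twisted curves with stabilizers of order $N$ at the nodes~\cite{Ch1} and denote the moduli space by $\oM^T_{g;a|b}$. If $(2g-2+n)s+\sum a^j-\sum b^l\in\Z^3$, it has degree $N^{2g-1}$ over $\oM_{g,n|m}$. Otherwise it is empty.

\begin{notation}
Let $\pi$ be the universal curve and $e_v(V)=\sum_j v^{{\rm rk}V-j}c_j(V)$. We put
$$
\cS=(-1)^{g-1}\prod_{i=1}^3e_{w_i}(-R^\bullet\pi_*\cL_i).
$$
\end{notation}

\subsection{Spin integrals}

Suppose $T\subset\Delta$ and $c_{\nu_i}\ne0$. Fix logarithms of the $c_{\nu_i}$ and put $c^a=\prod c_{\nu_i}^{a_i}$ and $X^a=c^az^{\sum a_i\nu_i}$. Then
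$$
H=X_1+X_2+X_3+\sum_b q_bX^b,\qquad q_b=c_b\,c^{-b},
$$
where $b$ runs over the other lattice points of~$\Delta$, inside or outside~$T$.

The {\em trinomial curve} $\Sigma_0^T$ is the compactification of $X_1+X_2+X_3=0$. Each side of $T$ carries a binomial, and each root of this binomial gives a simple pole of $dx$. Fix a branch of $\log z$ near every pole.

Let $\ell=(p,k)$ be a mode. Permute the indices cyclically so that $p$ lies over the side $\nu_2\nu_3$. Let $\vartheta$ be the value of $\log X_2-\log X_3$ at~$p$; it is an odd multiple of $\pi\sqrt{-1}$. For $a\in\Bx$ put $h=\mu w_1-a_1$ and $A=a_2-\mu w_2$. Define
\begin{equation}\label{eq:C}
C_\ell(a)=\frac{\mu^{1-|a|}\,e^{\vartheta A}}{w_1\,h!}\prod_{i=1}^{h+|a|-1}(A-i)
\end{equation}
if $h$ is an integer, and $C_\ell(a)=0$ otherwise.

\begin{definition}
Let $\chi=2g-2+n$. If $\chi>0$ or $(g,n)=(0,2)$, put
\begin{multline}\label{eq:F}
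F^T_g(\ell_1,\dots,\ell_n)=\frac{c^{\,\chi s+(\mu_1+\dots+\mu_n)w}}{\det(s,w)^\chi}
\sum_{a^1,\dots,a^n\in\Bx}\ \prod_{j=1}^nC_{\ell_j}(a^j)\\
\times\sum_{m\geq0}\ \sum_{b^1,\dots,b^m}\frac{q_{b^1}\cdots q_{b^m}}{m!}
\int\limits_{\oM^T_{g;a|b}}\frac{\cS}{(1-\mu_1\psi_1)\cdots(1-\mu_n\psi_n)}.
\end{multline}
The determinant is taken in the standard basis of $\Z^2$. For $(g,n,m)=(0,2,0)$ the integral means $-w^{\one-a^1-a^2}/\big(N(\mu_1+\mu_2)\big)$ if $a^1+a^2\in\Z^3$, and $0$ otherwise. If $\mu_1+\mu_2=0$, we first sum over $a^1,a^2$ and then take the limit in~$w$.
\end{definition}

\subsection{Main theorem}

Remove from $\Sigma_0^T$ small discs around the poles. For small $q$ the curve $H=0$ contains a piece close to what remains, and $Z=e^{x/\varpi}$ is a coordinate near each boundary circle. Gluing in discs in these coordinates gives a compact curve $\Sigma^T$ that depends holomorphically on~$q$. The form $dx$ extends to it with simple poles, and $y$ is defined near the zeros of $dx$. If $T=\Delta$, then $\Sigma^T=\Sigma$.

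Let $\cA^T\subset H_1(\Sigma_0^T,\C)$ be the annihilator of the antiholomorphic forms. This is a Lagrangian subspace. We transport it to $\Sigma^T$ and take the Bergman kernel with zero periods on it. For $q=0$ this is the Schiffer kernel.

\begin{theorem}\label{Thm:Triangle}
For small $q$ the series~\eqref{eq:F} converges, and on $\Sigma^T$ we have
$$
\cW_{g,n}[\ell_1,\dots,\ell_n]=F^T_g(\ell_1,\dots,\ell_n).
$$
\end{theorem}

To treat an arbitrary polygon we cut it into lattice triangles, not necessarily using all lattice points. A triangle is {\em flat} if it has a side parallel to $w$ and lattice height one over that side. On its trinomial curve $dx$ has two poles $p,p'$ and no zeros. For a flat triangle we put $F^T_0((p,k),(p',k))=-1/k$ and let all other $F^T_g$ vanish.

A triangulation is {\em adapted} if it is regular, no inner edge is parallel to~$w$, and every triangle with a side parallel to $w$ is flat. By regularity there is a function $\hgt\colon\Delta\cap\Z^2\to\Z$ whose lower convex hull has the triangles as its domains of linearity. We choose it so that the hull has integer slopes and lies strictly below $\hgt$ at the unused lattice points. We take
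\begin{equation}\label{eq:tau}
c_\nu=c_\nu^0\,\tau^{\hgt(\nu)},\qquad \tau>0,
\end{equation}
with $c_\nu^0\neq0$ at the vertices of the triangulation.

As $\tau\to0$, the curve $\Sigma$ degenerates to the union of the $\Sigma^T_0$. We normalize $B$ by zero periods on the vanishing cycles and on all $\cA^T$. The poles over the boundary of $\Delta$ are the poles on~$\Sigma$. Those over the inner edges come in pairs $p,\bar p$ with opposite residues, and we use the same branch of $\log z$ at both. The modes $\ell=(p,k)$ and $\bar\ell=(\bar p,k)$ are called {\em opposite}.

\begin{theorem}\label{Thm:Main}
For every $\Delta$ and $w$ an adapted triangulation exists. For any such triangulation, small $\tau$, and $2g-2+n>0$, the correlation forms of $\Sigma$ are given by the absolutely convergent sum
$$
\cW_{g,n}[\ell_1,\dots,\ell_n]=\sum_G\frac1{|\Aut\,G|}\prod_{\text{edges }e}(-k_e)\prod_{\text{vertices }v}F^{T_v}_{g_v}(\text{modes at }v).
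$$
Here $G$ runs over the connected graphs with $n$ leaves and the following labels. A vertex $v$ of valence $n_v$ carries a triangle $T_v$ and a genus $g_v$, with $2g_v-2+n_v\geq0$ and $\sum g_v+h^1(G)=g$. Every half-edge at $v$ carries a mode of~$T_v$. The leaves carry $\ell_1,\dots,\ell_n$, and the halves of an edge $e$ carry opposite modes $(p,k_e)$, $(\bar p,k_e)$.
\end{theorem}

The formulas of~\cite{SSZ,LPSZ} are a limit of Theorem~\ref{Thm:Triangle} for $H=1-\xi-t^r/f$. A single triangle also suffices for the form $\xi\,dt$ on the general plane curve of a given degree. Both cases are worked out in Section~\ref{Sec:Cases}.

\begin{remark}
The general formula of~\cite{Ey,DOSS} takes the local expansions of $B$ and $y$ as input. In~\eqref{eq:F} the integrand is a Chern class that does not depend on the coefficients of the curve. Theorem~\ref{Thm:Main} is an expansion valid on an open set of coefficients. We do not treat singular plane curves, nor do we give an interpretation in terms of Hurwitz numbers.
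\end{remark}

In the $r$-ELSV formula each coefficient is a single integral over a space of $r$th roots. Whatever the integrand, such a formula forces $\sum k_j$ to have a fixed residue modulo~$r$, since otherwise the space is empty. This alone determines the possible curves.

\begin{theorem}\label{Thm:Converse}
Let $\Sigma$ be any compact connected curve with any Bergman kernel~$B$. Let $dx$ be a meromorphic form with exactly $r\geq1$ zeros, all simple, and with a simple pole $p$ of residue~$1$. Let $y$ be holomorphic near the zeros, with $dy\neq0$ there. Suppose that, among the nonzero coefficients $\cW_{0,3}[(p,k_1),(p,k_2),(p,k_3)]$, the sum $k_1+k_2+k_3$ is constant modulo~$r$ and $k_1$ takes all values modulo~$r$. Then $(\Sigma,dx,B)$ is isomorphic to one of the following:
\begin{enumerate}
\item the rational curve $x=\log t-t^r$;
\item a trinomial curve with $N=r$ and with its Schiffer kernel, the pole $p$ lying over a side of lattice length one.
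\end{enumerate}
\end{theorem}

Both kinds do have a formula with a single integral: the first by~\cite{SSZ}, and the second by Theorem~\ref{Thm:Triangle}, since in this case $a_1$ determines $a\in\Bx$.

\subsection{Plan of the paper}

In Section~\ref{Sec:Class} we write $\cS$ as a sum over graphs and integrate out the light points. The calculus of diagonals used there comes from the theory of stable quotients~\cite{MOP}. The use of light points in place of a mirror map is familiar from wall-crossing, see~\cite{Zh}.

Section~\ref{Sec:Triangle} proves Theorem~\ref{Thm:Triangle}. As in~\cite{SSZ}, we compare two sums over graphs. The kernel of the trinomial curve does not depend on $y$, and its expansion at the zeros was found in~\cite{FLZ1}; we include a short derivation. The summation of unstable vertices follows an idea of Givental~\cite{Gi}.

Section~\ref{Sec:Gluing} proves Theorem~\ref{Thm:Main}. The decomposition of a mirror curve into pieces appears in~\cite{BS,EO2}, and the sewing of Bergman kernels goes back to Yamada~\cite{Ya}. Section~\ref{Sec:Cases} treats special cases, and Section~\ref{Sec:Converse} proves Theorem~\ref{Thm:Converse}.

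\subsection{Notation}

\begin{itemize}
\item $e_1,e_2,e_3$ is the standard basis of $\Z^3$. Subscripts of $a$ and $b$ are coordinates, and superscripts number the marked points.
\item ${\rm B}_j$ are the Bernoulli polynomials.
\item $K=c_1(\omega_{\log})$ and $\kappa_j=\pi_*K^{j+1}$, so $\kappa_0=2g-2+n$. For $f=\sum f_ju^j$ we put $\kappa(f)=\sum f_j\kappa_j$.
\item $\nabla\eta=d(\eta/dx)$ for a 1-form $\eta$.
\end{itemize}

\section{The class $\cS$}\label{Sec:Class}

\subsection{Gamma functions}

A {\em color} is a homomorphism $\alpha\colon\Lambda\to\C^*$, $a\mapsto\alpha^a$, with $\alpha^{e_i}=w_i$. There are $N$ colors, and
\begin{equation}\label{eq:orth}
\frac1N\sum_\alpha\alpha^a=\begin{cases}w^a,&a\in\Z^3,\\0,&a\notin\Z^3,\end{cases}
\qquad\quad
\frac1N\sum_{a\in\Bx}\alpha^a\beta^{-a}=\delta_{\alpha\beta}.
\end{equation}
Fix $\rho$ with $\rho^2=-w_1w_2w_3$ and put
$$
R_a(u)=\exp\bigg(\sum_{i=1}^3\sum_{j\geq1}\frac{(-1)^{j+1}{\rm B}_{j+1}(a_i)}{j(j+1)}\frac{u^j}{w_i^j}\bigg),
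\qquad \Gamma^\alpha_a(u)=\frac{\alpha^a}{\rho}R_a(u).
$$
The series $R_a$ is the Stirling series of $\prod_i\Gamma(w_i/u+a_i)$. From ${\rm B}_{j+1}(v+1)-{\rm B}_{j+1}(v)=(j+1)v^j$ we get
\begin{equation}\label{eq:shift}
\Gamma^\alpha_{a+e_i}=(w_i+a_iu)\,\Gamma^\alpha_a.
\end{equation}
We also need the series
\begin{equation}\label{eq:I}
I^\alpha_a=\sum_{m\geq0}\ \sum_{b^1,\dots,b^m}\frac{q_{b^1}\cdots q_{b^m}}{m!\,(-u)^m}\,\Gamma^\alpha_{a+b^1+\dots+b^m}\ \in\ \C((u))[[q]].
\end{equation}

\subsection{Chiodo's formula}

Write $\mathbf s=s-\sum_lb^lQ_l/K$. The division by $K$ will always cancel. The following is Chiodo's formula~\cite[Theorem~1.1.1]{Ch2}, in the version for roots of an arbitrary line bundle~\cite[Section~2]{JPPZ2}. For $d\geq1$,
\begin{multline}\label{eq:Chiodo}
(d+1)!\,\ch_d(R^\bullet\pi_*\cL_i)=\pi_*\big[K^{d+1}{\rm B}_{d+1}(\mathbf s_i)\big]-\sum_{j=1}^n{\rm B}_{d+1}(1-a_i^j)\psi_j^d\\
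+\frac N2\sum_{a\in\Bx}{\rm B}_{d+1}(a_i)\,(\iota_a)_*\frac{\psi^d-(-\psi')^d}{\psi+\psi'}.
\end{multline}
Here $\iota_a$ is the boundary map for a node with a chosen branch of index~$a$. The light points affect only the first term. Indeed, they avoid the nodes and the $P_j$, so they change the Grothendieck--Riemann--Roch integrand by $(e^{\mathbf s_iK}-e^{s_iK})K/(e^K-1)$.

\begin{lemma}\label{lem:graph}
The push-forward of $\cS$ to $\oM_{g,n|m}$ is a sum over dual graphs~$G$, with weights $1/|\Aut\,G|$, and over colorings of their vertices. The class on the stratum of $G$ is the product of the following factors:
\begin{itemize}
\item $V^\alpha=\exp\big(-\pi_*\big[K\log(\Gamma^\alpha_{\mathbf s}(K)/N)\big]\big)$ for a vertex of color $\alpha$;
\item $\Gamma^\alpha_{\one-a^j}(\psi_j)/N$ for the leaf $P_j$ at such a vertex;
\item $\big(\delta_{\alpha\beta}+\frac1N\sum_{a\in\Bx}\Gamma^\alpha_a(\psi)\Gamma^\beta_{\one-a}(\psi')\big)/(\psi+\psi')$ for an edge joining the colors $\alpha$ and $\beta$.
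\end{itemize}
\end{lemma}

\begin{proof}
We have $e_v(-V)=v^{-{\rm rk}V}\exp\sum_{d\geq1}(-v)^{-d}(d-1)!\,\ch_d(V)$. Substitute~\eqref{eq:Chiodo} and expand as in~\cite[Corollary~4]{JPPZ1}. The result is a sum over graphs in which the halves of each edge carry indices $a$ and $-a$, with $a\in\Bx$. The leaves carry $\one-a^j$ and $b^l$. At every vertex the vector
$$
\delta_v=(\text{sum of the indices at }v)-(2g_v-2+n_v)s
$$
must lie in $\Z^3$; light points are not counted in $n_v$. The graph has weight $N^{2g-1-h^1(G)}/|\Aut\,G|$, and its vertices, leaves, and edges carry
$$
\exp\big(-\pi_*[K\log R_{\mathbf s}(K)]\big),\qquad R_{\one-a^j}(\psi_j),\qquad\frac{1-R_a(\psi)R_{\one-a}(\psi')}{\psi+\psi'}.
$$
By Riemann--Roch, the degree zero part of $\cS$ contributes the further factor $\rho^{2g-2}\prod_vw^{\delta_v}$.

By~\eqref{eq:orth} we may replace $w^{\delta_v}$ by $\frac1N\sum_\alpha\alpha^{\delta_v}$ and drop the condition on~$\delta_v$. The remaining constant is $(N\rho)^{2g-2}N^{-\#\text{edges}}$. Assign $(N\rho)^{2g_v-2+n_v}$ to each vertex, $(N\rho)^{-1}$ to each $P_j$, and $N^{-1}$ to each edge. Finally, sum over the edge indices using~\eqref{eq:orth} and $\beta^\one=-\rho^2$.
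\end{proof}

\subsection{Integration over the light points}

\begin{lemma}\label{lem:light}
There is a unique factorization $I^\alpha_s=Ne^{U_\alpha/u}\,Y_\alpha(u)$ with $U_\alpha\in\C[[q]]$, $U_\alpha(0)=0$, and $Y_\alpha\in\C[[q,u]]$. For $2g-2+n>0$,
$$
\sum_{m,\,b}\frac{q_{b^1}\cdots q_{b^m}}{m!}\int\limits_{\oM_{g,n|m}}\frac{V^\alpha}{\prod(1-v_j\psi_j)}
=e^{-U_\alpha\sum v_j}\int\limits_{\oM_{g,n}}\frac{e^{-\kappa(\log Y_\alpha)}}{\prod(1-v_j\psi_j)}.
$$
For $(g,n)=(0,2)$ the sum over $m\geq1$ equals $\big(e^{-U_\alpha(v_1+v_2)}-1\big)/(v_1+v_2)$.
\end{lemma}

\begin{proof}
We omit $\alpha$. For a nonempty set $J$ of light points, let $D_J$ be the locus where they coincide, and let $\psi_J$ be their common cotangent class on it. Put
$$
f_J(u)=\sum_{J'\subset J}(-1)^{|J\setminus J'|}\log\Gamma_{s+\sum_{l\in J'}b^l}(u).
$$
Since ${\rm B}_{j+1}$ has degree $j+1$, the series $f_J$ is divisible by $u^{|J|-1}$. The relation $Q_l^2=-KQ_l$ says that the symbols $-Q_l/K$ are idempotent. Therefore
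$$
V=e^{-\kappa(\log(\Gamma_s/N))}\exp\sum_J\frac{f_J(\psi_J)}{(-\psi_J)^{|J|-1}}D_J.
$$
If $J$ meets $J'$, then $D_JD_{J'}=(-\psi_J)^{|J\cap J'|-1}D_{J\cup J'}$. Using this rule, write the last exponential as a sum over the partitions of $\{1,\dots,m\}$ of products $\prod_J\varphi_J(\psi_J)D_J$ over the blocks. The power series $\varphi_J$ depends only on the $b^l$ with $l\in J$.

The same rule is satisfied by $\psi_J=u$, $D_J=(-u)^{|J|-1}$. This substitution gives
$$
\sum_{\text{partitions}}\ \prod_J(-u)^{|J|-1}\varphi_J(u)=\Gamma_{s+b^1+\dots+b^m}/\Gamma_s.
$$
Hence $\varphi=\sum_{m\geq1,\,b}q_{b^1}\cdots q_{b^m}\varphi_{\{1,\dots,m\}}/m!$ satisfies $e^{-\varphi/u}=I_s/\Gamma_s$. This yields the factorization, with $\varphi=-U-u\log(NY/\Gamma_s)$. It is unique because $U/u$ is the polar part of $\log I_s$.

The locus $\bigcap_J D_J$ is a Hassett space with one light point for each block. So our sum equals
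$$
\sum_m\frac1{m!}\int_{\oM_{g,n|m}}\frac{e^{-\kappa(\log(\Gamma_s/N))}\prod_l\varphi(\psi_{Q_l})}{\prod(1-v_j\psi_j)}.
$$
The map that forgets a light point is the universal curve, and the $\psi$-class of that point is~$K$. The $\kappa$-classes and the $\psi$-classes of the other light points are pull-backs. An insertion of $K^{j+1}$ thus gives $\kappa_j$, and an insertion of $1$ gives $\sum v_j$ by the string equation. Each light point therefore contributes $-U\sum v_j-\kappa(\log(NY/\Gamma_s))$, which proves the formula. For $(g,n)=(0,2)$ the process stops at the point $\oM_{0,2|1}$, and the $m$th term is $(-U)^m(v_1+v_2)^{m-1}/m!$.
\end{proof}

\section{The formula for one triangle}\label{Sec:Triangle}

We replace $x$ by $w\cdot\log X=x+\log c^w$ and $y$ by $X^s=c^sy$. This accounts for the power of $c$ in~\eqref{eq:F}, which we drop in this section.

The curve $\Sigma_0^T$ is an abelian covering of degree $N$ of the line $X_1+X_2+X_3=0$. The zeros of $dx$ are simple and lie over the point $(w_1:w_2:w_3)$, so they are numbered by the colors. Near a zero $\alpha$ on $\Sigma^T$ write $x=x(\alpha)-\zeta^2/2$. At $q=0$ the parametrization $X=(w_1-\epsilon,w_2+\epsilon,w_3)$ gives $\zeta^2\sim-w_3\epsilon^2/(w_1w_2)$. We can therefore fix the sign of $\zeta$ by requiring
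\begin{equation}\label{eq:sign}
d\log(X_2/X_3)=w_1\rho^{-1}d\zeta\quad\text{at }\alpha\text{ for }q=0.
\end{equation}

For a form $\eta=\sum\eta_j\zeta^jd\zeta$ put $\widehat\eta^{\,\alpha}(u)=\sum_j(2j-1)!!\,\eta_{2j}u^j$, where $(-1)!!=1$ and $(-3)!!=-1$. This is the formal integral $(2\pi u)^{-1/2}\int e^{(x-x(\alpha))/u}\eta$. We have
\begin{equation}\label{eq:nabla}
\widehat{\nabla\eta}=-\widehat\eta/u,\qquad(\nabla\eta)[\ell]=\mu\,\eta[\ell].
\end{equation}
To each argument of $B$ we can apply either this transform or $[\ell]$. Call the results $E(\alpha,u;\beta,v)$, $E(\alpha,u;\ell)$, and $E(\ell;\ell')$. For $\alpha=\beta$ we first subtract $d\zeta\,d\zeta'/(\zeta-\zeta')^2$. In this normalization the general formula for the correlation forms reads as follows.

\begin{theorem}[Eynard {\cite[Theorem~4.1]{Ey}}, see also~\cite{DOSS}]\label{Thm:Eynard}
Suppose that the zeros of $dx$ are simple and $dy$ does not vanish at them. For $2g-2+n>0$, the coefficient $\cW_{g,n}[\ell_1,\dots,\ell_n]$ is the sum, over stable graphs $G$ and colorings of their vertices by the zeros of~$dx$, of
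$$
\frac1{|\Aut\,G|}\int\limits_{\prod_v\oM_{g_v,n_v}}\prod_ve^{-\kappa(\log\widehat{dy}^{\,\alpha_v})}\prod_{\text{edges}}E(\alpha,\psi;\beta,\psi')\prod_{\text{leaves}}E(\alpha,\psi_j;\ell_j).
$$
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{Thm:Triangle}]
We use three lemmas that are proved below. Let $E_0$ be the value of $E$ at $q=0$. Substitute Lemma~\ref{lem:graph} into~\eqref{eq:F} and sum over the~$a^j$. By Lemma~\ref{lem:E}, the edges then carry $E_0$ and the leaves carry $-E_0$. We absorb these $n$ signs by replacing $\det(s,w)$ with $\det(w,s)$.

Now apply Lemma~\ref{lem:light} at every vertex. Let $\partial_\gamma$ act on an argument $(\alpha,u)$ by $f(u)\mapsto\delta_{\alpha\gamma}(f(u)-f(0))/u$, and on an argument $\ell$ by zero. In color $\gamma$ it multiplies $1/(1-vu)$ by~$v$. Thus a stable vertex carries $e^{-\kappa(\log Y_\alpha)}$ and applies $S=\exp(-\sum U_\gamma\partial_\gamma)$ to each of its half-edges. A two-valent vertex of genus zero pairs its two half-edges by a bilinear form~$L$, given by the last formula of Lemma~\ref{lem:light}. Summing over chains of such vertices, we obtain a sum over stable graphs whose edges and leaves carry
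$$
\widetilde E=(S\otimes S)\,(E_0+E_0LE_0+E_0LE_0LE_0+\cdots).
$$
For $(g,n)=(0,2)$ the whole sum is $\widetilde E(\ell_1;\ell_2)$.

We have $\frac{\partial L}{\partial U_\gamma}(f,f')=-(Sf)(\gamma,0)\,(Sf')(\gamma,0)$. Hence the differential of $\widetilde E$ with respect to $q$ is
\begin{equation}\label{eq:ODE}
d_q\widetilde E=-\sum_\gamma\Big((\partial_\gamma\otimes1+1\otimes\partial_\gamma)\widetilde E+\widetilde E(\,\cdot\,;\gamma,0)\,\widetilde E(\gamma,0;\,\cdot\,)\Big)\,d_qU_\gamma.
\end{equation}
This equation determines $\widetilde E$ from $E_0$ order by order in~$q$. By Lemma~\ref{lem:Rauch} it also holds for $E$, so $\widetilde E=E$. By Lemma~\ref{lem:y}, $\widehat{dy}^{\,\alpha}=\det(w,s)Y_\alpha$. Since $\kappa_0$ summed over the vertices is $\chi$, our sum is the one in Theorem~\ref{Thm:Eynard}. Thus~\eqref{eq:F} is the Taylor series of the holomorphic function $\cW_{g,n}[\ell_1,\dots,\ell_n]$ of~$q$.
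\end{proof}

\subsection{Local expansions of $y$}

Write $X^a=e^{a\cdot\lambda}$ with $\lambda\in\C^3$, and put $H_i=\partial H/\partial\lambda_i$. On the curve $\sum H_i=0$ and $\sum H_id\lambda_i=0$. So for $a\in\Lambda$ with $|a|=1$ the form
$$
\eta_a=X^a\,\frac{d(\lambda_2-\lambda_3)}{H_1}
$$
is well defined, and the fraction is invariant under cyclic permutations of the indices.

\begin{lemma}\label{lem:y}
We have $U_\alpha=x(\alpha)-x(\alpha)|_{q=0}$, and
$$
\widehat{\eta_a}^{\,\alpha}=e^{-U_\alpha/u}I^\alpha_a,\qquad\widehat{dy}^{\,\alpha}=\det(w,s)\,Y_\alpha.
$$
\end{lemma}

\begin{proof}
Put $U=x(\alpha)-x(\alpha)|_{q=0}$. At $q=0$ the phase $\Phi=w\cdot\lambda-H$ has a nondegenerate critical point with $e^{a\cdot\lambda}=\alpha^a$. Consider the formal stationary phase expansion of $\int e^{\Phi/u}X^ad^3\lambda$ at the continuation of this point. For $q=0$ it is a product of three Euler integrals. By Stirling's formula it equals $\Gamma^\alpha_a$, up to a factor independent of~$a$. Expanding $\exp(-\sum q_bX^b/u)$, we see that for all $q$ it equals $I^\alpha_a$ times the same factor.

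Let $|a|=1$. In the coordinates $X_3$, $\epsilon=H/X_3$, $t=\lambda_2-\lambda_3$ we have
$$
\Phi=x(\epsilon,t)-X_3\epsilon,\qquad X^ad^3\lambda=\pm\frac{X^a}{H_1}\,dX_3\,d\epsilon\,dt,
$$
and $X^a/H_1$ does not depend on $X_3$. After a shift of $X_3$ by a function of $(\epsilon,t)$ the phase becomes $x(0,t)-X_3\epsilon$. The Gaussian integral over $X_3$ and $\epsilon$ then restricts the integrand to $\epsilon=0$. Hence $I_a^\alpha$ is a constant multiple of $e^{U/u}\,\widehat{\eta_a}^{\,\alpha}$. The constant is $1$ by~\eqref{eq:sign}.

On the curve, $dy=X^s(s_2H_1-s_1H_2)\,d(\lambda_2-\lambda_3)/H_1$, which is a linear combination of the~$\eta_a$. Integration by parts in $\lambda_i$ replaces $X^sH_i$ by $(w_i+s_iu)X^s$. Therefore
$$
e^{U/u}\,\widehat{dy}^{\,\alpha}=(w_1s_2-w_2s_1)I^\alpha_s=\det(w,s)\,I^\alpha_s/N.
$$
The uniqueness in Lemma~\ref{lem:light} now gives $U=U_\alpha$ and the last formula.
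\end{proof}

\subsection{Two-point function and leaves}

Let $\theta_\gamma$ be the value of $B(\zeta,\cdot)/d\zeta$ at the zero $\gamma$. This form has the single pole $d\zeta/\zeta^2$, and
\begin{equation}\label{eq:thetahat}
\widehat{\theta_\gamma}^{\,\alpha}(u)=-\delta_{\alpha\gamma}/u+E(\alpha,u;\gamma,0).
\end{equation}
We will use the identities
\begin{equation}\label{eq:BB}
(\nabla_1+\nabla_2)B=\sum_\gamma\theta_\gamma\otimes\theta_\gamma,\qquad
(\nabla_1+\nabla_2)\frac{d\zeta\,d\zeta'}{(\zeta-\zeta')^2}=\frac{d\zeta\,d\zeta'}{\zeta^2\zeta'^2}.
\end{equation}
The first is the residue theorem for $B(z_1,z)B(z,z_2)/dx(z)$, and the second is checked directly.

In the rest of this subsection $q=0$. For $a\in\Lambda$ put $\tilde\theta_a=\rho^{-1}\sum_\gamma\gamma^a\theta_\gamma$, so that $\tilde\theta_{a+e_i}=w_i\tilde\theta_a$.

\begin{lemma}\label{lem:theta}
For $a\in\Lambda\cap[0,1]^3$ the transform of $\tilde\theta_a$ at $\alpha$ is $-\Gamma^\alpha_a/u$. For $a\in\Bx$ we have $\tilde\theta_a[\ell]=C_\ell(a)$.
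\end{lemma}

\begin{proof}
By~\eqref{eq:shift} it is enough to prove the first claim for one representative of each class modulo $\Z^3$. We assume that the pole $p$ lies over $X_1=0$.

Suppose $|a|=1$ and all $a_i\geq0$. Then $\eta_a$ has at most simple poles, located at poles of~$dx$. So the only poles of the function $\eta_a/dx$ are the zeros $\gamma$, with principal parts $-\gamma^a/(\rho\zeta)$. The forms $\nabla\eta_a$ and $\tilde\theta_a$ have the same principal parts and zero periods on $\cA^T$. Hence they are equal, and the first claim follows from Lemma~\ref{lem:y} and~\eqref{eq:nabla}. With $t=X_1/X_3$ we have near $p$
$$
\eta_a=e^{\vartheta a_2}t^{a_1-1}(1+t)^{a_2-1}dt,\qquad e^{\mu x}=e^{\vartheta\mu w_2}t^{\mu w_1}(1+t)^{\mu w_2},
$$
and $t$ vanishes to order $\varpi/w_1$. Thus
$$
\tilde\theta_a[\ell]=\frac1\varpi\mathop{\rm Res}_pe^{-\mu x}\eta_a=\frac{e^{\vartheta A}}{w_1}\binom{A-1}{h}
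$$
if $h\in\Z$, and the residue is zero otherwise. This is~\eqref{eq:C}.

For $a=0$ we use $\tilde\theta_0=\tilde\theta_{e_3}/w_3$. The last factor in the numerator of the binomial coefficient is then $A-h=\mu w_3$, which again gives~\eqref{eq:C}.

In the remaining case $|a|=2$ and $a\in(0,1)^3$. We claim that
\begin{equation}\label{eq:age2}
\tilde\theta_a=w_3\nabla\eta_{a-e_3}+(1-a_3)\,\eta_{a-e_3}.
\end{equation}
Both terms on the right are holomorphic over $X_1X_2=0$. Over $X_3=0$ put $t=X_3/X_1$. There the leading terms, proportional to $t^{a_3-1}dt/t$, cancel, and the remainder $O(t^{a_3})\,dt/t$ is holomorphic. The principal parts at the zeros agree. So the difference of the two sides is a holomorphic form that transforms like $X^a$ under the covering group. The holomorphic forms are spanned by the $\eta_b$ with $b$ interior to~$T$~\cite{Kh}, and no such $b$ is congruent to~$a$. This proves~\eqref{eq:age2}.

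The first claim now follows from~\eqref{eq:shift}. For the second, \eqref{eq:nabla} gives $\tilde\theta_a[\ell]=\mu^{-1}(\mu w_3+1-a_3)\,(\nabla\eta_{a-e_3})[\ell]$. The last coefficient is the same residue as above, and $\mu w_3+1-a_3=A-h-1$.
\end{proof}

\begin{lemma}\label{lem:E}
At $q=0$ we have
\begin{align*}
(u+v)\,E(\alpha,u;\beta,v)&=\delta_{\alpha\beta}+\frac1N\sum_{a\in\Bx}\Gamma^\alpha_a(u)\,\Gamma^\beta_{\one-a}(v),\\
(1-\mu u)\,E(\alpha,u;\ell)&=-\frac1N\sum_{a\in\Bx}\Gamma^\alpha_{\one-a}(u)\,C_\ell(a),\\
(\mu+\mu')\,E(\ell;\ell')&=-\frac1N\sum_{\substack{a,a'\in\Bx\\a+a'\in\Z^3}}w^{\one-a-a'}C_\ell(a)\,C_{\ell'}(a').
\end{align*}
\end{lemma}

\begin{proof}
By~\eqref{eq:orth}, $\sum_\gamma\theta_\gamma\otimes\theta_\gamma=-\frac1N\sum_{a\in\Bx}\tilde\theta_a\otimes\tilde\theta_{\one-a}$. Substitute this into~\eqref{eq:BB}, apply the transform or $[\ell]$ to each argument, and use~\eqref{eq:nabla} and Lemma~\ref{lem:theta}. The second identity in~\eqref{eq:BB} produces the term $\delta_{\alpha\beta}$.
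\end{proof}

The kernel $B$ on $\Sigma_0^T$ does not depend on $w$, and the coordinates $Z$ depend on it holomorphically. So $E(\ell;\ell')$ is holomorphic in~$w$, which justifies the convention for $\mu_1+\mu_2=0$ in~\eqref{eq:F}.

\subsection{Variation of the kernel}

\begin{lemma}\label{lem:Rauch}
The function $E$ satisfies Equation~\eqref{eq:ODE}.
\end{lemma}

\begin{proof}
The periods of $dx$ do not depend on $q$, so we can differentiate $B$ in $q$ at fixed~$x$. The derivative is regular on the diagonal. It is regular at the poles of $dx$, where $Z$ is fixed. Its periods on $\cA^T$ vanish. At a zero $\gamma$ we have $d_q\zeta=d_qU_\gamma/\zeta$ by Lemma~\ref{lem:y}, so the principal part there is $-\zeta^{-2}d\zeta\otimes\theta_\gamma\,d_qU_\gamma$. This gives Rauch's formula
$$
d_qB=-\sum_\gamma\theta_\gamma\otimes\theta_\gamma\,d_qU_\gamma.
$$
The derivative at fixed $\zeta$ near $\alpha$ differs from the derivative at fixed $x$ by $d_qU_\alpha\nabla$. By~\eqref{eq:nabla} and~\eqref{eq:BB}, the coefficient of $d_qU_\gamma$ in $d_qE(\alpha,u;\beta,v)$ is therefore
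$$
-\Big(\frac{\delta_{\alpha\gamma}}u+\frac{\delta_{\beta\gamma}}v\Big)E(\alpha,u;\beta,v)+\frac{\delta_{\alpha\gamma}\delta_{\beta\gamma}}{uv}-\widehat{\theta_\gamma}^{\,\alpha}(u)\,\widehat{\theta_\gamma}^{\,\beta}(v).
$$
Substituting~\eqref{eq:thetahat} we get~\eqref{eq:ODE}. If an argument is a mode, the computation is the same with the corresponding Kronecker symbols omitted.
\end{proof}

\section{Gluing of triangles}\label{Sec:Gluing}

Let $B^\circ$ be the kernel on the disjoint union of the curves $\Sigma^T$; it vanishes if its arguments lie on different components. We write $B^\circ[\ell,\cdot]$ for the 1-form obtained by taking a coefficient in one argument.

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Adapted triangulations are constructed in Section~\ref{Ssec:Triang}. By Section~\ref{Ssec:Deg}, the curves $\Sigma$ and $\bigsqcup\Sigma^T$ have the same zeros of $dx$ and the same germs of $dx$ and $y$ at them. Apply Theorem~\ref{Thm:Eynard} to $\Sigma$. The result is a polynomial in finitely many Taylor coefficients of~$B$, and we substitute for them the series of Lemma~\ref{lem:sew} below.

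Cut each graph at all the factors $-k$. Every connected part is either a stable graph of Theorem~\ref{Thm:Eynard} for one curve $\Sigma^T$, or a single coefficient $B^\circ[\ell,\ell']$. Contracting each part to a vertex gives a graph $G$ as in the statement. The sum over the parts at a given vertex is a coefficient of $\cW_{g_v,n_v}$ on $\Sigma^{T_v}$. It equals $F^{T_v}_{g_v}$ by Theorem~\ref{Thm:Triangle} or, if $T_v$ is flat, by Section~\ref{Ssec:Deg}.
\end{proof}

\subsection{Adapted triangulations}\label{Ssec:Triang}

Triangulations of a convex polygon by diagonals are regular, and stellar subdivisions preserve regularity. If $w$ is not proportional to a lattice vector, there is nothing more to prove. Otherwise we may assume that $w$ is horizontal.

Suppose that some vertex of $\Delta$ is at height one over a horizontal side. They span a flat triangle. If it is not all of~$\Delta$, it is cut off by a diagonal that is primitive and not horizontal. We triangulate the rest by induction on the number of vertices and give the removed vertex a large value of $\hgt$.

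Now suppose that there is no such vertex. Join a lowest vertex to a highest one and complete this to a triangulation by diagonals. None of them is horizontal. A triangle with a horizontal side contains a lattice point at height one over that side. Indeed, the triangle $(0,0),(1,0),(i,j)$ meets the first row in the segment $[i/j,(i+j-1)/j]$. Make a stellar subdivision at such a point for each horizontal side in turn. This creates no horizontal edge unless there are two new points in the same row. In that case $\Delta$ is a trapezoid of height two, and we instead join one lattice point of its middle row to its vertices.

\subsection{The degeneration}\label{Ssec:Deg}

For small $\tau$, the curve $\Sigma$ consists of pieces close to compact parts of the trinomial curves, together with regions in which the two monomials of an edge dominate; see, for instance,~\cite{FLZ2}. For every triangle the $q_b$ are multiples of positive powers of~$\tau$. We need the exact shape of the remaining regions.

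Consider an inner edge. Let $t$ be a primitive monomial along it and $\xi$ a complementary monomial. Multiply $H$ by a monomial and rescale $H,t,\xi$ by powers of $\tau$. We may then assume that on the two adjacent triangles the hull of $\hgt$ is $\max(0,-ej)$, where $j$ is the exponent of $\xi$ and $e\geq1$. Put $\bar\xi=\tau^e/\xi$. By convexity, $H$ is a binomial in $t$ plus terms divisible by $\xi$, $\bar\xi$, or~$\tau$.

Near each root of the binomial, the equation $H=0$ thus defines $t$ as a holomorphic function of $(\xi,\bar\xi,\tau)$. Up to a constant, $x=\varpi(\log\xi+f\log t)$ with $\varpi\neq0$. The functions $Z_*=\xi t^f$ and $\bar Z_*=\bar\xi t^{-f}$ identify this part of $\Sigma$ with a neck $Z_*\bar Z_*=\tau^e$. They are constant multiples of the coordinates $Z$ and $\bar Z=1/Z$ that define the modes at $p$ and~$\bar p$. For a boundary edge not parallel to $w$, the same argument without $\bar\xi$ gives a disc with coordinate~$Z_*$.

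For a flat triangle let $t$ be the primitive monomial parallel to~$w$. The side parallel to $w$ lies on the boundary of~$\Delta$, so $H$ is a polynomial in~$\xi$, and it is linear in $\xi$ at $\tau=0$. The corresponding piece of $\Sigma$ is therefore a graph over an annulus in the $t$-line, and $dx$ is a multiple of $dt/t$. Here $\Sigma^T$ is the $t$-sphere, with coordinates $Z=t$ and $Z'=1/t$ at the poles. Its kernel has no regular part at either pole, and between the poles it is
$$
-\frac{dZ\,dZ'}{(1-ZZ')^2}=-\sum_{k\geq1}\frac1k\,d(Z^k)\,d(Z'^k).
$$
This agrees with the definition of $F^T_g$.

\subsection{Sewing of the kernel}

\begin{lemma}\label{lem:sew}
For small $\tau$ the normalized kernel $B$ on $\Sigma$ exists. Away from the necks it is given by the absolutely and uniformly convergent series
$$
B=B^\circ+\sum_{j\geq1}\ \sum_{\ell_1,\dots,\ell_j}B^\circ[\cdot,\ell_1](-k_1)B^\circ[\bar\ell_1,\ell_2](-k_2)\cdots(-k_j)B^\circ[\bar\ell_j,\cdot],
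$$
where the $\ell_i$ run over the modes at the inner poles.
\end{lemma}

\begin{proof}
Assume first that $B$ exists. Fix $z_0$ away from the necks and put $\eta=B(z_0,\cdot)$ and $\eta^\circ=B^\circ(z_0,\cdot)$. On a neck $\eta$ has zero period, so it has a Laurent expansion $\sum_k\big(\eta[\ell]\,d(Z^k)+\eta[\bar\ell]\,d(\bar Z^k)\big)$. We have $d(Z^k)=-k\bar Z^{-k-1}d\bar Z$, while $B^\circ[\bar\ell,\cdot]$ has the principal part $\bar Z^{-k-1}d\bar Z$. Hence
\begin{equation}\label{eq:Dyson}
\eta=\eta^\circ-\sum_\ell k\,\eta[\ell]\,B^\circ[\bar\ell,\cdot].
\end{equation}
Indeed, the difference of the two sides extends holomorphically to every $\Sigma^T$ and has zero periods on $\cA^T$.

Taking coefficients in~\eqref{eq:Dyson} gives a linear system for the $\eta[\ell]$. Write it in the coordinates $Z_*$, where the factor $k$ becomes $k\tau^{ek}$. There is $\varepsilon>0$ such that the coefficients of $B^\circ$ are $O((2\varepsilon)^{-k-k'})$, uniformly in~$\tau$, and the norm $\sup_\ell\varepsilon^k|\eta[\ell]|$ is finite. For this norm the operator of the system has norm $O(\tau)$. So the sum in~\eqref{eq:Dyson} converges and the system is solved by iteration, which gives the series.

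A holomorphic form with zero periods on our Lagrangian subspace satisfies~\eqref{eq:Dyson} with $\eta^\circ=0$, and therefore vanishes. This proves that $B$ exists.
\end{proof}

\section{Special cases}\label{Sec:Cases}

\subsection{The $r$-spin curve}

Take $H=1-\xi-t^r/f$, $w=(1,f)$, and $s=(\sigma,0)$ with $\sigma\neq0$. Then
$$
x=\log t+f\log(1-t^r/f),\qquad y=t^\sigma.
$$
As $f\to\infty$, the function $x$ tends to $\log t-t^r$, and the $r$ zeros of $dx$ tend to the $r$ simple zeros of the limit. So the correlation forms converge.

Number the vertices as $(r,0),(0,1),(0,0)$. Then $(w_1,w_2,w_3)=(\frac1r,f,-f-\frac1r)$, there are no light points, and a spin structure is an $r$th root~$\cL_1$. At the pole $t=0$ we take $\log\xi=0$. Here $\mu=k$ and $h=\lfloor k/r\rfloor$, and the only contributing $a$ is the vector of fractional parts of $(k/r,0,-k/r)$. The moduli space is nonempty when $M=(\sigma\chi+\sum k_j)/r$ is an integer. Put $\epsilon_j=h_j+|a^j|-1$. The prefactor in~\eqref{eq:F} is $(\sigma f)^{-\chi}(-f)^{-M}e^{\vartheta f\sum k_j}$. Up to factors $1+O(1/f)$,
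\begin{align*}
C_{\ell_j}(a^j)&=r\,\frac{k_j^{h_j}}{h_j!}\,(-f)^{\epsilon_j}e^{-\vartheta fk_j},\\
\cS&=(-1)^{g-1}f^{g-1+n}(-f)^{g-1+M-\sum\epsilon_j}\,e_{1/r}(-R^\bullet\pi_*\cL_1).
\end{align*}
All powers of $f$ and all signs cancel. Since $-R^\bullet\pi_*\cL_1$ has rank $g-1+n-M+\sum h_j$, the limit is
$$
\frac{r^{\chi+M}}{\sigma^\chi}\prod_{j=1}^n\frac{(k_j/r)^{h_j}}{h_j!}\int\frac{c(-R^\bullet\pi_*\cL_1)}{\prod_j\big(1-\frac{k_j}r\psi_j\big)}.
$$
This is the main theorem of~\cite{SSZ} for $\sigma=1$ and the formula of~\cite{LPSZ} for $\sigma\geq1$.

\subsection{Plane curves of degree $D$}

Let $D\geq2$. Consider the form $\xi\,dt$ on the curve
$$
t^D+\xi^D+\xi+\sum q_{ij}\,t^i\xi^j=0,
$$
where the sum is over all other monomials of degree at most~$D$. At $q=0$ the projective curve is smooth and transverse to the line $t=0$ and to the line at infinity, and it avoids their common point. So for small $q$ it coincides with $\Sigma^T$, where $T$ has the vertices $(D,0),(0,D),(0,1)$ and $w=(1,0)$. Its correlation forms and free energies are thus given by the single series~\eqref{eq:F} with $s=(1,1)$.

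For example, take the conic $t^2+\xi^2+\xi+q=0$, the pole $(t,\xi)=(0,-1)$, and $g=n=k=1$. In barycentric coordinates $w=(\frac12,\frac12,-1)$, $s=(\frac12,\frac32,-2)$, $a=(\frac12,\frac12,0)$, and $b=(0,-1,2)$. We have $C_\ell(a)=2$ and $\det(s,w)=-1$. The integrals with zero and one light points are $-\frac12$ and $-3$. Hence $F^T_1=1+6q+\cdots$. The recursion itself gives $(1-4q)^{-3/2}$.

\section{Curves with a formula of the $r$-ELSV shape}\label{Sec:Converse}

\begin{proof}[Proof of Theorem~\ref{Thm:Converse}]
Let $\phi$ be the germ at $p$ that multiplies $Z$ by a primitive $r$th root of unity. It preserves~$dx$. We have $\cW_{0,3}=\sum_\alpha\theta_\alpha^{\otimes3}/y'(\alpha)$, where $y'=dy/d\zeta$. So the $r$-dimensional span $\Theta$ of the $\theta_\alpha$ is the smallest space of forms with $\cW_{0,3}\in\Theta^{\otimes3}$. By the first assumption $\phi$ multiplies $\cW_{0,3}$ by a constant, and hence preserves~$\Theta$. By the second, $\Theta$ is the regular representation of $\Z/r\Z$.

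We show that $\phi$ extends to $\Sigma$. The functions $\theta/dx$ and $\nabla\theta/dx$ with $\theta\in\Theta$ generate a field preserved by~$\phi$. This field corresponds to a covering $\Sigma\to\Sigma'$. For $\theta=\theta_\alpha$ the two functions have poles of orders $3$ and $5$ at $\alpha$, so the covering is unramified there. All other poles of $\theta_\alpha/dx$ are simple, so $\alpha$ is the only point of its fiber. Thus the covering has degree one, and $\phi$ is an automorphism of $\Sigma$ of order~$r$.

An element of $\Theta$ is determined by its principal parts, so $\phi^*\theta_\alpha=\pm\theta_{\phi^{-1}\alpha}$. If $\phi^j\neq1$ fixes a zero $\alpha$, it acts there by $\zeta\mapsto-\zeta$ and changes the sign of $\theta_\alpha$. Its trace on $\Theta$ is zero, so it fixes no zeros. It follows that $\Sigma\to\Sigma/\phi$ is ramified only at poles of $dx$, and that $dx$ descends to a form with exactly one zero, which is simple.

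This form has a simple pole, so by the residue theorem it has at least two poles. Counting degrees, we find that $\Sigma/\phi$ is rational and that the orders of the poles are $(1,2)$ or $(1,1,1)$. In the first case the form is $dv/(rv)-dv$ in a suitable coordinate, and the covering is $v=t^r$. In the second case it is $\sum w_i\,d\log X_i$ on the line $X_1+X_2+X_3=0$. The line without its three poles has the same first homology as the torus. So the covering is induced by a covering of the torus, and $\Sigma$ is a trinomial curve with $N=r$. It is totally ramified at~$p$, which means that the corresponding side has lattice length one.

Finally, $\phi^*B-B$ is holomorphic, and it vanishes when one argument is a zero of~$dx$. The number of zeros exceeds the degree of the canonical bundle, so $B$ is invariant. The Schiffer kernel is invariant too. For a trinomial curve their difference is a combination of the $\eta_b\otimes\eta_{b'}$ with $b,b'$ interior to $T$ and $b+b'\in\Z^3$. Such a pair would satisfy $b+b'=\one$, which contradicts $|b|=|b'|=1$. So the two kernels coincide.
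\end{proof}

\begin{thebibliography}{99}

\bibitem{ABDKS} A.~Alexandrov, B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian, S.~Shadrin, {\em A new family of weighted double Hurwitz numbers and a new ELSV-type formula with $\Omega$-classes}, arXiv:2605.00584.

\bibitem{BDKLM} G.~Borot, N.~Do, M.~Karev, D.~Lewa\'nski, E.~Moskovsky, {\em Double Hurwitz numbers: polynomiality, topological recursion and intersection theory}, arXiv:2002.00900.

\bibitem{BKMP} V.~Bouchard, A.~Klemm, M.~Mari\~no, S.~Pasquetti, {\em Remodeling the B-model}, Comm. Math. Phys. 287 (2009).

\bibitem{BS} V.~Bouchard, P.~Su\l kowski, {\em Topological recursion and mirror curves}, Adv. Theor. Math. Phys. 16 (2012).

\bibitem{Ch1} A.~Chiodo, {\em Stable twisted curves and their $r$-spin structures}, Ann. Inst. Fourier 58 (2008).

\bibitem{Ch2} A.~Chiodo, {\em Towards an enumerative geometry of the moduli space of twisted curves and $r$th roots}, Compos. Math. 144 (2008).

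\bibitem{DKPS} P.~Dunin-Barkowski, R.~Kramer, A.~Popolitov, S.~Shadrin, {\em Loop equations and a proof of Zvonkine's $qr$-ELSV formula}, Ann. Sci. \'Ec. Norm. Sup\'er. 56 (2023).

\bibitem{DOSS} P.~Dunin-Barkowski, N.~Orantin, S.~Shadrin, L.~Spitz, {\em Identification of the Givental formula with the spectral curve topological recursion procedure}, arXiv:1211.4021.

\bibitem{Ey} B.~Eynard, {\em Invariants of spectral curves and intersection theory of moduli spaces of complex curves}, arXiv:1110.2949.

\bibitem{EO1} B.~Eynard, N.~Orantin, {\em Invariants of algebraic curves and topological expansion}, Commun. Number Theory Phys. 1 (2007).

\bibitem{EO2} B.~Eynard, N.~Orantin, {\em Computation of open Gromov--Witten invariants for toric Calabi--Yau 3-folds by topological recursion, a proof of the BKMP conjecture}, arXiv:1205.1103.

\bibitem{FLZ1} B.~Fang, C.-C.~M.~Liu, Z.~Zong, {\em All-genus open-closed mirror symmetry for affine toric Calabi--Yau 3-orbifolds}, Algebr. Geom. 7 (2020).

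\bibitem{FLZ2} B.~Fang, C.-C.~M.~Liu, Z.~Zong, {\em On the remodeling conjecture for toric Calabi--Yau 3-orbifolds}, arXiv:1604.07123.

\bibitem{Gi} A.~Givental, {\em Semisimple Frobenius structures at higher genus}, Int. Math. Res. Not. (2001).

\bibitem{Ha} B.~Hassett, {\em Moduli spaces of weighted pointed stable curves}, Adv. Math. 173 (2003).

\bibitem{JPPZ1} F.~Janda, R.~Pandharipande, A.~Pixton, D.~Zvonkine, {\em Double ramification cycles on the moduli spaces of curves}, Publ. Math. IH\'ES 125 (2017).

\bibitem{JPPZ2} F.~Janda, R.~Pandharipande, A.~Pixton, D.~Zvonkine, {\em Double ramification cycles with target varieties}, arXiv:1812.10136.

\bibitem{Kh} A.~Khovanskii, {\em Newton polyhedra and the genus of complete intersections}, Funct. Anal. Appl. 12 (1978).

\bibitem{LPSZ} D.~Lewa\'nski, A.~Popolitov, S.~Shadrin, D.~Zvonkine, {\em Chiodo formulas for the $r$-th roots and topological recursion}, arXiv:1504.07439.

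\bibitem{MOP} A.~Marian, D.~Oprea, R.~Pandharipande, {\em The moduli space of stable quotients}, Geom. Topol. 15 (2011).

\bibitem{SSZ} S.~Shadrin, L.~Spitz, D.~Zvonkine, {\em Equivalence of ELSV and Bouchard--Mari\~no conjectures for $r$-spin Hurwitz numbers}, Math. Ann. 361 (2015).

\bibitem{Ya} A.~Yamada, {\em Precise variational formulas for abelian differentials}, Kodai Math. J. 3 (1980).

\bibitem{Zh} Y.~Zhou, {\em Higher-genus wall-crossing in Landau--Ginzburg theory}, arXiv:1706.05109.

\end{thebibliography}

\end{document}
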